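\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pD}{\partial D}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Scattering data from the impedance boundary map: a short proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Isaev and Novikov which finds the classical and the Faddeev scattering data of the Schr\"odinger equation at fixed energy from the impedance (Robin-to-Robin) boundary map. The formula for the scattering amplitude and the boundary integral equation both come from one duality identity, tested on a plane wave and on a point source. The argument covers all values of the impedance parameter at once and does not involve the Green function of the boundary value problem. The limit defining the kernel of the integral equation is shown to exist in norm and at every point off the diagonal.
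\end{abstract}

\section{Introduction}

This note concerns the Schr\"odinger equation at a fixed energy,
\begin{equation}\label{eq}
-\Delta\psi+v(x)\psi=E\psi,\qquad x\in D,\quad E\in\R,
\end{equation}
under the standing assumptions
\begin{equation}\label{domain}
D\subset\R^d \text{ is a bounded domain},\qquad d\ge2,\qquad \pD\in C^2,
\end{equation}
\begin{equation}\label{pot}
v\in L^\infty(D)\text{ is real-valued}.
\end{equation}
With $\nu$ the outer unit normal and $\alpha\in\R$, put
\begin{equation}
[\psi]_\alpha=\Big(\cos\alpha\,\psi-\sin\alpha\,\frac{\partial\psi}{\partial\nu}\Big)\Big|_{\pD}.
\end{equation}
Suppose that $E$ is not an eigenvalue for this boundary condition, that is,
\begin{equation}\label{noneig}
\text{the only solution of \eqref{eq} with } [\psi]_\alpha=0 \text{ is } \psi=0.
\end{equation}
Then the impedance boundary map is the operator
\begin{equation}
\hat M_{\alpha,v}:\ [\psi]_\alpha\longmapsto[\psi]_{\alpha-\pi/2},\qquad \psi\text{ a solution of \eqref{eq}}.
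\end{equation}
We take solutions in $W^{2,d+1}(D)\subset C^1(\bar D)$; by Lemma \ref{L1} below, this admits all $C^2$ boundary data. The values $\alpha=0$ and $\alpha=\pi/2$ give the Dirichlet-to-Neumann and the Neumann-to-Dirichlet maps.

\medskip
{\bf Problem 1.1.} Recover $v$ from $\hat M_{\alpha,v}$, known for a single $E$ and a single $\alpha$.
\medskip

For $\alpha=0$, Novikov \cite{N88} reduced this problem to inverse scattering; see also \cite{HN,Na}. In his reduction an integral equation on $\pD$ gives the boundary values of the Faddeev eigenfunctions, and an explicit formula then gives the scattering data. A known background potential was built into the reduction in \cite{N05}. The extension to arbitrary $\alpha$ is the main theorem of Isaev and Novikov \cite[Theorem 3.1]{IN}. It makes the method available when $E$ is a Dirichlet eigenvalue.

The proof in \cite{IN}, the only one known to us for general $\alpha$, starts from the two-potential formulas of \cite{N96} and the Alessandrini-type identity of \cite{INstab}. The kernel of the integral equation is a limit of integrals that become singular. To show that this limit exists, Isaev and Novikov express $\hat M_{\alpha,v}$ through the Green function of the impedance problem. They prove pointwise bounds for that function by two iteration arguments, starting from the known bounds in the Neumann case \cite[Sections 4.3 and 6]{IN}. This requires $\sin\alpha\ne0$, and the remaining case is taken from \cite{N05}.

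Here we replace this chain of results by one identity,
\[
\int_D\phi\,(v\psi-v^0\psi^0)\,dx=\int_{\pD}(S\phi)\,[\psi]_\alpha\,dy,\qquad \phi\in L^p(D),\quad p=1+\frac1d,
\]
in which $v^0$ is the background potential and $S:L^p(D)\to L^p(\pD)$ is a bounded operator. A plane wave $\phi$ gives the formula for the scattering data, and a point source gives the integral equation. A point source and its gradient belong to $L^p(D)$ even when the source lies on $\pD$. The singular limit therefore reduces to the continuity of translations in $L^p$. No result of \cite{IN,INstab,N96,N05} is used.

Section 2 fixes the notation of scattering theory, and Section 3 states the theorem. The proof is in Section 4. Section 5 adds that the limit also exists pointwise.

\section{Scattering data}

Potentials are extended by zero outside $D$. The Faddeev and the outgoing fundamental solutions are
\begin{align}
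G(x,k)&=-(2\pi)^{-d}e^{ikx}\int_{\R^d}\frac{e^{i\xi x}\,d\xi}{\xi^2+2k\xi}, && k\in\C^d\setminus\R^d,\label{G}\\
G^+(x,k)&=-(2\pi)^{-d}\int_{\R^d}\frac{e^{i\xi x}\,d\xi}{\xi^2-k^2-i0}, && k\in\R^d\setminus\{0\},
\end{align}
where $k^2=E$; see \cite{F,HN}. The functions $\psi$, $h$, $R$ are defined by
\begin{align}
\psi(x,k)&=e^{ikx}+\int_D G(x-z,k)v(z)\psi(z,k)\,dz,\label{LS}\\
h(k,l)&=(2\pi)^{-d}\int_D e^{-ilx}v(x)\psi(x,k)\,dx,\label{h}\\
R(x,y,k)&=G(x-y,k)+\int_D G(x-z,k)v(z)R(z,y,k)\,dz.\label{R}
\end{align}
In \eqref{LS} one requires $e^{-ikx}\psi\in L^\infty(\R^d)$. The exceptional set $\mathcal E$ consists of those $k$ for which \eqref{LS} fails to have a unique solution in this class. For $k\notin\mathcal E$, the function $R(\cdot,y,k)$ is the locally integrable solution of \eqref{R}. With $G^+$ in place of $G$, the same definitions give $\psi^+$, the classical amplitude $f$, the function $R^+$ and the set $\mathcal E^+$.

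We need three standard properties, shared by $G$ and $G^+$.

First, $(\Delta+E)G=\delta$, so $G$ differs from a radial fundamental solution by a smooth function. Hence
\begin{equation}\label{Gloc}
G\in C^\infty(\R^d\setminus\{0\}),\qquad G,\ \nabla G\in L^r_{\rm loc}(\R^d)\quad\text{for } 1\le r<\frac d{d-1}.
\end{equation}

Second, $e^{-ikx}G(x,k)$ is bounded for $|x|\ge1$. So every solution of \eqref{LS} in $L^\infty(D)$ extends, by the equation itself, to a solution in the required class.

Third,
\begin{equation}\label{Gsym}
G(-x,k)=G(x,-l)\qquad\text{if } l^2=k^2,\quad \operatorname{Im}l=\operatorname{Im}k.
\end{equation}
Indeed, up to a constant factor \eqref{G} is the integral of $e^{i\zeta x}/(\zeta^2-E)$ over $\zeta\in\R^d+i\operatorname{Im}k$, and one substitutes $-\zeta$ for $\zeta$. For $G^+$ the property is evident.

\section{Main results}

Let $v^0$ be a second potential, and mark the objects attached to it by the superscript $0$. Let $N(\xi,y)$ be the Schwartz kernel of
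\[
\hat N=\hat M_{\alpha,v}-\hat M_{\alpha,v^0}.
\]
From now on we use the conjugate exponents
\[
p=1+\frac1d<\frac d{d-1},\qquad q=d+1>d .
\]

\begin{Theorem}\label{main}
Assume \eqref{domain}, and let both $v$ and $v^0$ satisfy \eqref{pot} and \eqref{noneig}. Let $k\in\C^d\setminus(\R^d\cup\mathcal E\cup\mathcal E^0)$ and $k^2=E$. For every $l\in\C^d$ with $l^2=E$ and $\operatorname{Im}l=\operatorname{Im}k$,
\begin{equation}\label{T1}
h(k,l)-h^0(k,l)=(2\pi)^{-d}\int_{\pD}\int_{\pD}[\psi^0(\xi,-l)]_\alpha\,N(\xi,y)\,[\psi(y,k)]_\alpha\,d\xi\,dy .
\end{equation}
For every $x\in\pD$,
\begin{equation}\label{T2}
[\psi(x,k)]_\alpha=[\psi^0(x,k)]_\alpha+\int_{\pD}A_\alpha(x,y,k)\,[\psi(y,k)]_\alpha\,dy,
\end{equation}
where
\begin{equation}\label{T3}
A_\alpha(x,y,k)=\lim_{\eps\to+0}\int_{\pD}D_{\alpha,\eps}R^0(x,\xi,k)\,N(\xi,y)\,d\xi,
\end{equation}
\begin{equation}\label{T4}
\begin{aligned}
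D_{\alpha,\eps}R^0(x,\xi,k)={}&(\cos\alpha-\sin\alpha\ \nu_\xi\cdot\nabla_\xi)\\
&(\cos\alpha-\sin\alpha\ \nu_x\cdot\nabla_z)\,R^0(z,\xi,k)\big|_{z=x+\eps\nu_x}.
\end{aligned}
\end{equation}
All these integrals converge absolutely. More precisely:
\begin{enumerate}
\item[\rm(a)] $y\mapsto N(\cdot,y)$ is a continuous map of $\pD$ into $L^p(\pD)$;
\item[\rm(b)] the limit \eqref{T3} exists in $L^p(\pD)$ as a function of $y$, uniformly in $x\in\pD$;
\item[\rm(c)] the limit \eqref{T3} exists at each point $(x,y)$ with $x\ne y$.
\end{enumerate}
For $E>0$ and $k,l\in\R^d$ with $k^2=l^2=E$, $k\notin\mathcal E^+\cup\mathcal E^{+,0}$, the same statements hold with $f,f^0,\psi^+,\psi^{+,0},R^{+,0}$ in place of $h,h^0,\psi,\psi^0,R^0$.
\end{Theorem}

Everything except (c) is proved in Section 4. Property (c), which that proof does not use, is proved in Section 5.

\begin{Remark}
Formulas \eqref{T1}--\eqref{T4} and their classical counterparts are Theorem 3.1 of \cite{IN}. Properties (a)--(c) specify the sense in which they hold. The proof also shows that $x\mapsto A_\alpha(x,\cdot,k)\in L^p(\pD)$ is continuous. By the Arzel\`a--Ascoli theorem, \eqref{T2} is then a Fredholm equation of the second kind in $L^\infty(\pD)$, as in \cite[Proposition 3.2]{IN}. We do not revisit the other propositions of \cite{IN}.
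\end{Remark}

\begin{Remark}
The passage from volume integrals to boundary integrals follows the plan of \cite{N88,N05,IN}, and the algebraic identities reproved below are known in other forms.
\begin{itemize}
\item The first equality in \eqref{key} contains the two-potential formulas of \cite{St,N96}, and \eqref{recip} is a form of the reciprocity relation of \cite{N96}.
\item Lemma \ref{L2} contains the identity of Alessandrini \cite{Al} and its impedance version \cite{INstab}.
\item Viewing the solution operator as the transpose of a trace of the resolvent is customary in work on Krein's formula; see \cite{GM}. The resulting factorization of $\hat N$ is used for $\alpha=0$ in \cite{EO}, together with Green function bounds.
\end{itemize}
Our contribution is to organize the proof around the single operator $S$, and to obtain the kernels and the limit from $L^p$ duality in place of such bounds.
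\end{Remark}

\section{Proof of Theorem \ref{main}}

We treat the Faddeev and the classical cases together. Thus $G$ stands for $G(\cdot,k)$ or $G^+(\cdot,k)$, and $\psi,\psi^0,R^0$ are the corresponding functions, with $k$ omitted. Put
\[
w=v-v^0,\qquad P=\Delta+E-v,\qquad P^0=\Delta+E-v^0,\qquad \beta=\alpha-\pi/2.
\]
The brackets $\la\cdot,\cdot\ra_D$ and $\la\cdot,\cdot\ra_{\pD}$ denote the integral of a product, without complex conjugation. In convolutions, functions on $D$ are extended by zero.

\subsection{Preliminaries}

Besides the Sobolev embedding and trace theorems and the Fredholm alternative, we use two textbook facts about the Laplacian.
\begin{enumerate}
\item[(A)] For $1<r<\infty$, the maps $u\mapsto(\Delta u-u,\,u|_{\pD})$ and $u\mapsto(\Delta u-u,\,\partial u/\partial\nu)$ are isomorphisms of $W^{2,r}(D)$ onto $L^r(D)\times W^{2-1/r,r}(\pD)$ and $L^r(D)\times W^{1-1/r,r}(\pD)$, respectively \cite[Section 2.4.2]{Gr}.
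\item[(B)] If $U$ and its distributional Laplacian are locally bounded in an open set, then $U\in W^{2,q}_{\rm loc}$ there (\cite[Theorem 9.9]{GT} and Weyl's lemma).
\end{enumerate}
By (B), the functions $\psi,\psi^0$ belong to $W^{2,q}_{\rm loc}(\R^d)\subset C^1(\R^d)$, and $P\psi=0$.

Let $X_r$ be the first of the two boundary spaces in (A) if $\sin\alpha=0$, and the second otherwise. Define
\[
K\sigma=\sigma-v^0\,(G*\sigma).
\]

\begin{Lemma}\label{L1}
The map $u\mapsto(Pu,[u]_\alpha)$ is an isomorphism of $W^{2,r}(D)$ onto $L^r(D)\times X_r$ for $p\le r\le q$, and the same holds for $P^0$. The operator $K$ is invertible in $L^r(D)$ for $1\le r\le\infty$.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{L1}]
Both operators are compact perturbations of isomorphisms, so they are Fredholm of index zero. For the first this follows from (A) and the compactness of $W^{2,r}(D)\subset W^{1,r}(D)$. For $K$, approximate $G$ in $L^1_{\rm loc}$ by polynomials, which give operators of finite rank.

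For the largest $r$ both are injective, hence bijective. For the first operator this is \eqref{noneig}. If $K\sigma=0$ with $\sigma\in L^\infty(D)$, then $U=G*\sigma$ solves the homogeneous equation $U=G*(v^0U)$. Since $k$ is not exceptional for $v^0$, we get $U=0$ and $\sigma=v^0U=0$.

For smaller $r$ the range is closed and contains the range for the largest $r$, which is dense. So the operator is onto, and therefore bijective.
\end{proof}

The lemma provides two solution operators. For $F\in L^p(D)$ set
\begin{equation}\label{T}
TF=[u]_\beta,\qquad\text{where}\quad Pu=F,\quad [u]_\alpha=0 .
\end{equation}
By the trace and embedding theorems, $T$ is bounded from $L^p(D)$ to $L^p(\pD)$, and from $L^q(D)$ to the H\"older space $C^{1/q}(\pD)$.

For $\phi\in L^r(D)$, $1<r\le\infty$, let $\phi^\#\in L^r(D)$ solve
\begin{equation}\label{sharp}
\phi^\#(\xi)=\phi(\xi)+\int_D G(z-\xi)\,v^0(z)\,\phi^\#(z)\,dz .
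\end{equation}
The operator in this equation is the transpose of $K$. So the solution exists and is unique, the map $\phi\mapsto\phi^\#$ is bounded in $L^r(D)$, and
\begin{equation}\label{dual}
\la\phi,\sigma\ra_D=\la\phi^\#,K\sigma\ra_D,\qquad \sigma\in L^{r'}(D),\quad \frac1r+\frac1{r'}=1 .
\end{equation}
Call $\phi$ a \emph{free wave} if it is a smooth solution of $(\Delta+E)\phi=0$ near $\bar D$. For a free wave, \eqref{sharp} extends $\phi^\#$ to a neighbourhood of $\bar D$, where $P^0\phi^\#=0$. By (B), $\phi^\#\in W^{2,q}(D)$.

\subsection{The kernel of $\hat N$}

\begin{Lemma}\label{L2}
If $U\in W^{2,q}(D)$ and $PU=0$, then
\begin{equation}\label{B1}
\la F,U\ra_D=\la TF,[U]_\alpha\ra_{\pD},\qquad F\in L^p(D).
\end{equation}
The kernel $N$ has property {\rm(a)}. If $U^0\in W^{2,q}(D)$ and $P^0U^0=0$, then
\begin{equation}\label{B2}
T(wU^0)(y)=\int_{\pD}[U^0(\xi)]_\alpha\,N(\xi,y)\,d\xi\qquad\text{for every } y\in\pD .
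\end{equation}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{L2}]
The pair $([u]_\alpha,[u]_\beta)$ is a rotation of $(u,\partial u/\partial\nu)$. Hence Green's formula, for $U\in W^{2,q}(D)$ and $u\in W^{2,p}(D)$, reads
\[
\la U,Pu\ra_D-\la PU,u\ra_D=\la[U]_\alpha,[u]_\beta\ra_{\pD}-\la[U]_\beta,[u]_\alpha\ra_{\pD}.
\]
With $u$ from \eqref{T}, this is \eqref{B1}. With $PU=Pu=0$, it says that $\hat M_{\alpha,v}$ is symmetric. The same is true for $v^0$, so $\hat N$ is symmetric.

Let $g=[U^0]_\alpha$, and take $u$ from \eqref{T} with $F=wU^0$. Then $P(U^0+u)=0$ and $[U^0+u]_\alpha=g$. Therefore
\[
\hat Ng=[U^0+u]_\beta-[U^0]_\beta=T(wU^0).
\]
Identity \eqref{B1} for the potential $v^0$ gives, by duality, $\|U^0\|_{L^q(D)}\le C\|g\|_{L^q(\pD)}$. Hence
\[
\|\hat Ng\|_{C^{1/q}(\pD)}\le C\|g\|_{L^q(\pD)}
\]
for all $g$ in the dense subspace $X_q$ of $L^q(\pD)$. By the Riesz representation theorem, the functional $g\mapsto\hat Ng(y)$ is integration against a function $N(\cdot,y)\in L^p(\pD)$, which depends H\"older continuously on $y$. Since $\hat N$ is symmetric, this function is its Schwartz kernel. This proves (a) and \eqref{B2}.
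\end{proof}

\subsection{Proof of formulas \eqref{T1}--\eqref{T4}}

Define the bounded operator
\[
S:L^p(D)\to L^p(\pD),\qquad S\phi=T(w\phi^\#),
\]
and put $\rho=v\psi-v^0\psi^0$. By \eqref{LS} we have $G*\rho=\psi-\psi^0$, so
\[
K\rho=\rho-v^0(\psi-\psi^0)=w\psi .
\]
Now \eqref{dual} and \eqref{B1} give the main identity
\begin{equation}\label{key}
\la\phi,\rho\ra_D=\la w\phi^\#,\psi\ra_D=\la S\phi,[\psi]_\alpha\ra_{\pD},\qquad\phi\in L^p(D).
\end{equation}
If $\phi$ is a free wave, then \eqref{B2} expresses $S\phi$ through the boundary data:
\begin{equation}\label{free}
S\phi(y)=\int_{\pD}[\phi^\#(\xi)]_\alpha\,N(\xi,y)\,d\xi,\qquad y\in\pD .
\end{equation}
It remains to choose $\phi$.

\medskip
\emph{Plane wave.} Let $\phi(\xi)=e^{-il\xi}$. By \eqref{Gsym}, equation \eqref{sharp} is then equation \eqref{LS} for $v^0$ and $-l$. So $-l$ is not exceptional for $v^0$, and $\phi^\#=\psi^0(\cdot,-l)$. By \eqref{h}, the left side of \eqref{key} equals $(2\pi)^d(h-h^0)(k,l)$. Inserting \eqref{free} into the right side gives \eqref{T1}.

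\medskip
\emph{Point source.} For $z\notin\bar D$, the function $\phi=G(z-\cdot)$ is a free wave. We claim that
\begin{equation}\label{recip}
\phi^\#(\xi)=R^0(z,\xi)\qquad\text{for $\xi$ near $\bar D$}.
\end{equation}
Let $\sigma=v^0R^0(\cdot,\xi)\in L^1(D)$. By \eqref{R}, $K\sigma=v^0G(\cdot-\xi)$. Using in turn \eqref{R}, \eqref{dual} and \eqref{sharp}, we find
\[
R^0(z,\xi)-\phi(\xi)=\la\phi,\sigma\ra_D=\la\phi^\#,v^0G(\cdot-\xi)\ra_D=\phi^\#(\xi)-\phi(\xi),
\]
which is \eqref{recip}. The map $z\mapsto G(z-\cdot)\in C^1(\bar D)$ is smooth outside $\bar D$. The map $\phi\mapsto\phi^\#$ is bounded in $C^1(\bar D)$, by \eqref{sharp} and \eqref{Gloc}. So \eqref{recip} may be differentiated in $z$.

For $x\in\pD$ and $\eps\ge0$, put
\[
\phi_{x,\eps}(\xi)=(\cos\alpha\,G-\sin\alpha\ \nu_x\cdot\nabla G)(x+\eps\nu_x-\xi).
\]
For small $\eps>0$ the point $x+\eps\nu_x$ lies outside $\bar D$, so $\phi_{x,\eps}$ is a free wave. By \eqref{recip}, $[\phi_{x,\eps}^\#]_\alpha=D_{\alpha,\eps}R^0(x,\cdot)$. Thus, by \eqref{free},
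\begin{equation}\label{Aeps}
\text{the integral in \eqref{T3} equals } S\phi_{x,\eps}(y).
\end{equation}
By \eqref{Gloc} and the continuity of translations in $L^p$, the map $(x,\eps)\mapsto\phi_{x,\eps}\in L^p(D)$ is continuous on the compact set $\pD\times[0,1]$. Since $S$ is bounded, (b) follows, with
\[
A_\alpha(x,\cdot,k)=S\phi_{x,0}.
\]
Finally, take $\phi=\phi_{x,0}$ in \eqref{key}. The left side is $[G*\rho]_\alpha(x)=[\psi-\psi^0]_\alpha(x)$, and we obtain \eqref{T2}. \qed

\section{Proof of property (c)}

This is the usual local regularity argument with cut-off functions.

\begin{Lemma}\label{L3}
Let $B$ be an open ball centred at $y\in\pD$. There is a constant $C$ such that, for all $\phi\in L^\infty(D)$,
\[
|S\phi(y)|\le Cm,\qquad m=\|\phi\|_{L^p(D)}+\|\phi\|_{L^q(D\cap B)} .
\]
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{L3}]
Put $r_j=(d+1)/(d-j)$ for $0\le j\le d-1$. Then $r_0=p$, $r_{d-1}=q$, and $1/r_{j-1}-1/r_j=1/q<1/d$. Let $\chi_0\equiv1$. Choose $\chi_1,\dots,\chi_{d-1}\in C_0^\infty(B)$, equal to $1$ near $y$, with $\chi_{j-1}=1$ near the support of $\chi_j$. Let $u\in W^{2,q}(D)$ be given by \eqref{T} with $F=w\phi^\#$, and set
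\[
a_j=\|\chi_j\phi^\#\|_{L^{r_j}(D)},\qquad b_j=\|\chi_ju\|_{W^{2,r_j}(D)} .
\]
By Lemma \ref{L1}, $a_0+b_0\le Cm$.

Multiply \eqref{sharp} by $\chi_j$, and split $\phi^\#$ under the integral into $\chi_{j-1}\phi^\#$ and $(1-\chi_{j-1})\phi^\#$. For the first part use Young's inequality with $G\in L^p_{\rm loc}$. For the second part the kernel is bounded. This gives $a_j\le C(m+a_{j-1}+a_0)$.

Next,
\[
P(\chi_ju)=w\chi_j\phi^\#+2\nabla\chi_j\cdot\nabla u+u\,\Delta\chi_j,\qquad
[\chi_ju]_\alpha=-\sin\alpha\ u\,\frac{\partial\chi_j}{\partial\nu},
\]
and on the right sides $u$ may be replaced by $\chi_{j-1}u$. Lemma \ref{L1}, the trace theorem and the embedding $W^{2,r_{j-1}}(D)\subset W^{1,r_j}(D)$ give $b_j\le C(a_j+b_{j-1})$.

By induction, $b_{d-1}\le Cm$. Since $S\phi=[u]_\beta$ and $W^{2,q}(D)\subset C^1(\bar D)$, the lemma follows.
\end{proof}

Now let $y\ne x$, and choose $B$ with $x\notin\bar B$. As $\eps\to+0$, the functions $\phi_{x,\eps}$ converge in $L^p(D)$ and uniformly on $B$. By Lemma \ref{L3}, applied to $\phi_{x,\eps}-\phi_{x,\eps'}$, the numbers $S\phi_{x,\eps}(y)$ satisfy the Cauchy criterion. In view of \eqref{Aeps}, this proves (c). By (b), the pointwise limit agrees with $S\phi_{x,0}(y)$ for almost every $y$. Theorem \ref{main} is proved. \qed

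\begin{Remark}
The diagonal $y=x$ has measure zero and does not affect \eqref{T2}. For $d=2$ the limit exists there as well. If $\sin\alpha\ne0$, then $TF=u|_{\pD}/\sin\alpha$ in \eqref{T}, and $W^{2,p}(D)\subset C(\bar D)$. If $\sin\alpha=0$, then $\phi_{x,\eps}$ converges in $L^q(D)$, because the singularity of $G$ is logarithmic. In both cases $S\phi_{x,\eps}$ converges uniformly on $\pD$.
\end{Remark}

\end{document}
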